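\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Cp}{C^{1,1}_{\mathrm{pol}}}

\title{Sharp weak convergence rates for parabolic SPDEs\\
with $C^{1,1}$ coefficients in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conus, Jentzen and Kurniawan proved that spectral Galerkin approximations of a
parabolic SPDE with a nonlinear diffusion coefficient have weak error
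$O(\lambda_N^{-(1-\gamma-\varepsilon)})$. They assume that the roughness $\gamma$
of the coefficients is at most $1/2$, and that the coefficients and the test
function have four bounded derivatives. We prove the bound
$O(\lambda_N^{-(1-\gamma)})$ for every $\gamma\in(0,1)$. We only assume that the
coefficients are globally Lipschitz, and that their first derivatives and that of
the test function are locally Lipschitz with polynomial growth. The rate is
optimal, and so is the smoothness assumption in the H\"older scale. The proof also
covers Euler schemes and Nemytskii coefficients. For the heat equation with
nonlinear multiplicative space-time white noise, $N$ modes and time step $\tau$
give weak error $O(N^{-1}+\tau^{1/2})$.
\end{abstract}

\section{Introduction}

Let $H,U$ be separable real Hilbert spaces and let $W$ be a cylindrical Wiener
process on $U$ for a normal filtration $(\F_t)_{0\le t\le T}$. Let $A$ be the
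diagonal operator $Ae_n=-\lambda_ne_n$, where $(e_n)_{n\ge1}$ is an orthonormal
basis of $H$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Write $S_t=e^{tA}$,
let $H_r$ be the space with norm $|(-A)^r\cdot|_H$, and let $P_N$ be the projection
onto $e_1,\dots,e_N$. We consider the mild solution of
\begin{equation}\label{spde}
 dX_t=(AX_t+F(X_t))\,dt+B(X_t)\,dW_t,\qquad X_0=\xi .
\end{equation}
The spectral Galerkin approximation $X^N$ solves the same equation with
$(P_NF,P_NB,P_N\xi)$ in place of $(F,B,\xi)$.

\subsection*{Known results}

Debussche \cite{D} and Andersson and Larsson \cite{AL} obtained essentially sharp
weak rates under a smoothing condition on $B''$ which, roughly, forces $B$ to be
affine. Conus, Jentzen and Kurniawan \cite[Theorem 1.1]{CJK} removed this
condition. Suppose that $0\le\gamma\le\frac12$, that $\varphi\in C^4_b(H,\R)$, and
that $F\in C_b^4(H,H_{-\theta})$ and $B\in C_b^4(H,HS(U,H_{-\theta/2}))$ for all
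$\theta>\gamma$. They prove that
\begin{equation}\label{old}
 |\E\varphi(X_T)-\E\varphi(X^N_T)|\le C_\varepsilon\,\lambda_N^{-(1-\gamma-\varepsilon)}
 \qquad\text{for every }\varepsilon>0 .
\end{equation}
For $\frac12<\gamma<1$, their Proposition 5.2 gives only the order
$\frac{1-\gamma}{6\gamma-2}-\varepsilon$. After their Theorem 1.1 they leave open
the case of globally Lipschitz coefficients whose higher derivatives grow
polynomially.

Jentzen and Kurniawan \cite{JK} proved the order $1-\gamma-\varepsilon$ for Euler
schemes, for $\gamma\le\frac12$ and $C_b^5$ data. For the heat equation with a
Nemytskii diffusion coefficient and space-time white noise, the temporal order
$\frac12-\varepsilon$ is due to Hefter, Jentzen and Kurniawan \cite{HJK}, with
Lipschitz fourth derivatives, and to Br\'ehier and Debussche \cite{BD}, with
bounded $C_b^3$ coefficients and a Burgers-type drift. Recent papers treat the
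Allen--Cahn equation \cite{ZZC} and equations with jumps \cite{CHLW}, with
trace-class noise and three derivatives. Br\'ehier \cite{B} showed that for merely
Lipschitz test functions the weak order is no better than the strong order.

\subsection*{What is new}

A map $\Psi$ between Banach spaces is of class $\Cp$ if it is Fr\'echet
differentiable and, for some $C$ and $m$,
\[
 \|\Psi'(x)-\Psi'(y)\|\le C(1+|x|+|y|)^m|x-y|\qquad\text{for all }x,y .
\]

\begin{theorem}\label{thm:H}
Let $0<\gamma<1$ and $\xi\in H$. Let $F:H\to H_{-\gamma}$ and
$B:H\to HS(U,H_{-\gamma/2})$ be globally Lipschitz. Suppose that $F$, $B$ and
$\varphi:H\to\R$ are of class $\Cp$. Then there is $C$ such that
\[
 |\E\varphi(X_T)-\E\varphi(X_T^N)|\le C\lambda_{N+1}^{-(1-\gamma)}
 \qquad\text{for all }N\ge1 .
\]
\end{theorem}

Applied with $\gamma+\varepsilon$ in place of $\gamma$, this contains \eqref{old}.
(The state space $H_\iota$ allowed in \cite{CJK} is covered by renaming it $H$.)
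Theorem~\ref{thm:H} is a special case of Theorem~\ref{thm:main}, which improves on
\eqref{old} in five ways.
\begin{enumerate}
\item The range $\gamma\le\frac12$ becomes the whole subcritical range $\gamma<1$.
\item Four derivatives become one locally Lipschitz derivative. A H\"older
derivative is not enough for any one of $F,B,\varphi$
(Proposition~\ref{prop:sharp}).
\item Polynomial growth is allowed. This settles the case left open in \cite{CJK}.
\item There is no loss of $\varepsilon$, even for white noise. In the two examples
of \cite{CJK}, the bounds $N^{-1+\varepsilon}$ and $N^{-3+\varepsilon}$ become
$N^{-1}$ and $N^{-3}$.
\item Nemytskii coefficients and Euler schemes are included. For the equations of
\cite{HJK,BD} with bounded initial data, we obtain the temporal order $\frac12$
with $C^{1,1}$ data.
\end{enumerate}
To our knowledge, each of the first four points is new for parabolic equations with
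a general nonlinear diffusion coefficient. We do not remove $\varepsilon$ at the
endpoint $\gamma=0$. We also do not treat non-diagonal $A$, jumps, or coefficients
that are not globally Lipschitz.

\subsection*{Method}

We linearise the error around the exact solution. Up to the square of the strong
error, the weak error is then a fixed linear functional of the defect of the
scheme. This is the duality approach of Cl\'ement, Kohatsu-Higa and Lamberton
\cite{CKL}, used for SPDEs with additive noise in \cite{AKL}.

The density $\pi$ of this functional satisfies a backward Volterra identity that
involves only two derivatives of the data. This identity bounds $\pi$ for all
$\gamma<1$. It takes the place of the Malliavin duality argument of \cite{BD}. It
also shows that $\pi$ is a martingale up to an error that is H\"older continuous in
time. The main part of the defect, on the other hand, has conditional mean zero
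given a slightly earlier time. A dyadic argument combines these two facts and gains
the second half of the rate without any further differentiation. This last step is
inspired by Zhang's $L^2$-regularity theorem for backward SDEs \cite{Z} and by
sewing arguments \cite{Le}.

\section{The general theorem}

Fix $\gamma\in(0,1)$ and put $\beta=1-\gamma$. We use a scale of spaces so that
Nemytskii maps are covered.

\medskip\noindent\textbf{(V)} $(V_p)_{2\le p<\infty}$ are Banach spaces of
martingale type $2$, with norms $|\cdot|_p$, and $V_2=H$. For $p\le q$ we have
$V_q\subset V_p$ and $|\cdot|_p\le|\cdot|_q$. The sequence $(e_n)$ is a Schauder
basis of every $V_p$.
\medskip

The main examples are $V_p=H$ for all $p$, and $V_p=L^p(0,1)$ with the sine or
cosine basis. The latter are Schauder bases by the theorem of M.~Riesz.

Let $(g_k)$ be an orthonormal basis of $U$ and let $(\nu_k)$ be independent standard
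normal variables. Let $R_p$ be the space of radonifying operators $U\to V_p$, that
is, the completion of the finite-rank operators in the norm
$|\Phi|_p=(\E|\sum_k\nu_k\Phi g_k|_p^2)^{1/2}$. If $V_p=H$, then $R_p=HS(U,H)$. For
a pair $v=(a,\Phi)\in H_{-1}\times L(U,H_{-1})$ define
\[
 [v]_p=\sup_{t>0}\big(t^{\gamma}|S_ta|_p+t^{\gamma/2}|S_t\Phi|_p\big)\in[0,\infty].
\]
Write $G=(F,B):H\to H_{-1}\times L(U,H_{-1})$ and
\[
 \Delta_{y,z}\Psi(x)=\Psi(x+y+z)-\Psi(x+y)-\Psi(x+z)+\Psi(x).
\]

\noindent\textbf{(A1)} For every $p$ we have $\xi\in V_p$, $[G(0)]_p<\infty$, and
$[G(x)-G(y)]_p\le C_p|x-y|_p$ on $V_p$.

\smallskip\noindent\textbf{(A2)} For every $p$ there are $q\ge p$, $m$ and $C$ such
that, on $V_q$,
\[
 [\Delta_{y,z}G(x)]_p\le C(1+|x|_q+|y|_q+|z|_q)^m|y|_q|z|_q .
\]

\noindent\textbf{(A3)} There are $q,m,C$ such that $\varphi:V_q\to\R$ satisfies
\begin{align*}
 |\varphi(x)-\varphi(y)|&\le C(1+|x|_q+|y|_q)^m|x-y|_q,\\
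 |\Delta_{y,z}\varphi(x)|&\le C(1+|x|_q+|y|_q+|z|_q)^m|y|_q|z|_q .
\end{align*}

The approximation $Y$ is one of the following.
\begin{itemize}
\item The Galerkin approximation $Y=X^N$. In this case we put $\tau=0$.
\item The exponential or linear-implicit Euler scheme with step $\tau>0$, where
$T/\tau$ is an integer. Here $Y_0=P_N\xi$ and
\[
 Y_{(k+1)\tau}=P_NL_\tau\big(Y_{k\tau}+\tau F(Y_{k\tau})\big)
 +\int_{k\tau}^{(k+1)\tau}P_NL_\tau B(Y_{k\tau})\,dW_s,
\]
with $L_\tau=S_\tau$ or $L_\tau=(I-\tau A)^{-1}$. We allow $N=\infty$, with
$P_\infty=I$ and $\lambda_{\infty}^{-1}=0$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume \textup{(V)} and \textup{(A1)--(A3)}, and put $h=\lambda_{N+1}^{-1}+\tau$.
Then
\[
 |\E\varphi(X_T)-\E\varphi(Y_T)|\le Ch^{1-\gamma},
\]
where $C$ does not depend on $N$ or $\tau$.
\end{theorem}

Theorem~\ref{thm:H} is the case $V_p=H$. Indeed,
$\|(-tA)^\theta S_t\|_{L(H)}\le1$ for $0\le\theta\le1$, and for $\Psi\in\Cp$
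\begin{equation}\label{second}
 \Delta_{y,z}\Psi(x)=\int_0^1\big(\Psi'(x+y+\theta z)-\Psi'(x+\theta z)\big)z\,d\theta .
\end{equation}

\begin{corollary}\label{cor:white}
Let $H=U=L^2(0,1)$, let $(e_n)$ be the sine or cosine basis, and suppose that
$\lambda_n\ge cn^\rho$ with $c>0$ and $\rho>1$. Consider
\[
 dX=(AX+f(X))\,dt+b(X)\,dW,
\]
where $b(X)$ acts by pointwise multiplication. Assume one of the following.
\begin{enumerate}
\item[(a)] $f,b:\R\to\R$ are globally Lipschitz, of class $\Cp$, and act pointwise;
$\xi\in L^\infty$; and $\varphi\in\Cp(L^q,\R)$ for some $q\in[2,\infty)$.
\item[(b)] $f,b:L^2\to L^2$ are globally Lipschitz and of class $\Cp$; $\xi\in L^2$;
and $\varphi\in\Cp(L^2,\R)$.
\end{enumerate}
Then
\[
 |\E\varphi(X_T)-\E\varphi(Y_T)|\le C\big(N^{1-\rho}+\tau^{1-1/\rho}\big).
\]
If $A$ is the Dirichlet Laplacian, the bound is $C(N^{-1}+\tau^{1/2})$. In case
\textup{(a)} it then remains valid with an additional drift
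$\partial_x\tilde f(X)$, where $\tilde f$ satisfies the same assumptions as $f$.
\end{corollary}

The examples of \cite{CJK} are case (b) with $\rho=2$ and $\rho=4$. Fractional heat
equations with $1<\rho<2$ have $\gamma=1/\rho>\frac12$.

\section{Preliminaries}

For a random vector or operator $y$ write $\|y\|_p=(\E|y|_p^p)^{1/p}$. For a random
pair $v=(a,\Phi)$ write
\[
 \tn{v}_p=\sup_{t>0}\big(t^\gamma\|S_ta\|_p+t^{\gamma/2}\|S_t\Phi\|_p\big)
 \le 2\big(\E[v]_p^p\big)^{1/p},
\]
and $\tn{\Phi}_p=\tn{(0,\Phi)}_p$. All these norms increase with $p$.

We use the following standard facts \cite{HNVW,NVW}. The spaces $R_p$ have the ideal
property $|L\Phi\Pi|_p\le\|L\|_{L(V_p)}|\Phi|_p\|\Pi\|_{L(U)}$. They have martingale
type $2$, being closed subspaces of $L^2$ spaces with values in $V_p$. For martingale
differences $d_j$ in $V_p$ or $R_p$, and for progressive $R_p$-valued $\Phi$,
\begin{equation}\label{bdg}
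 \Big\|\sum_jd_j\Big\|_p^2\le C\sum_j\|d_j\|_p^2,\qquad
 \Big\|\int_0^t\Phi_s\,dW_s\Big\|_p^2\le C\int_0^t\|\Phi_s\|_p^2\,ds .
\end{equation}
The first inequality therefore also holds for $\tn{\cdot}_p$.

We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{He}. If $f,k\ge0$ are
integrable on $(0,T)$ and $f(t)\le k(t)+c\int_0^t(t-s)^{-\gamma}f(s)\,ds$, then
\begin{equation}\label{gron}
 f(t)\le k(t)+C(c,\gamma,T)\int_0^t(t-s)^{-\gamma}k(s)\,ds .
\end{equation}

By (V), $\sup_N\|P_N\|_{L(V_p)}<\infty$. A diagonal operator with eigenvalues
$m_n\to0$ of bounded variation equals $\sum_n(m_n-m_{n+1})P_n$. Hence, in $L(V_p)$,
\begin{equation}\label{sg}
 \|(tA)^jS_t\|\le C\quad(j=0,1,2),\qquad
 \|(I-P_N)S_t\|\le Ce^{-\lambda_{N+1}t}\quad(N\ge0).
\end{equation}
It follows that, for a vector or an operator $y$,
\begin{equation}\label{incr}
 |(S_{t+\delta}-S_t)y|_p\le C\min(1,\delta/t)\,|S_{t/2}y|_p .
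\end{equation}
We will often use
\begin{equation}\label{int}
 \int_0^\infty t^{-\gamma}\min(1,\delta/t)\,dt=\frac{\delta^\beta}{\beta\gamma}.
\end{equation}

For a progressive process of pairs $v=(a,\Phi)$ put
\[
 (\cS v)_t=\int_0^tS_{t-s}a_s\,ds+\int_0^tS_{t-s}\Phi_s\,dW_s .
\]
By the Cauchy--Schwarz inequality and \eqref{bdg}, for all $d\ge0$,
\begin{equation}\label{conv}
 \|S_d(\cS v)_t\|_p^2\le C\int_0^t(d+t-s)^{-\gamma}\tn{v_s}_p^2\,ds .
\end{equation}
With (A1), the usual fixed-point argument gives a unique progressive solution of
$X_t=S_t\xi+(\cS G(X))_t$ such that $\sup_t\|X_t\|_p<\infty$ for all $p$. The same
holds for $X^N$.

Each scheme can be written as
\begin{equation}\label{volt}
 Y_t=K^0_t\xi+\int_0^tK_{t,s}F(Y_s)\,ds+\int_0^tK_{t,s}B(Y_s)\,dW_s .
\end{equation}
For the Galerkin scheme, $K_t^0=P_NS_t$ and $K_{t,s}=P_NS_{t-s}$. For the Euler
schemes we set $Y_t=Y_{\lfloor t/\tau\rfloor\tau}$, and then
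\[
 K_t^0=P_NL_\tau^{\lfloor t/\tau\rfloor},\qquad
 K_{t,s}=1_{\{i\ge1\}}P_NL_\tau^{i},\qquad
 i=\lfloor t/\tau\rfloor-\lfloor s/\tau\rfloor .
\]
Put $D_{t,s}=S_{t-s}-K_{t,s}$ and $\omega(t)=\min(1,h/t)$. Note that
$h\le\lambda_1^{-1}+T$.

\begin{lemma}\label{lem:kernel}
Let $0\le\theta<1$, and let $y$ be a vector or an operator with
$|S_ty|_p\le t^{-\theta}$ for all $t>0$. Then
\[
 |D_{t,s}y|_p\le C(t-s)^{-\theta}\omega(t-s).
\]
Moreover, $\|S_t-K_t^0\|_{L(V_p)}\le C\omega(t)$.
\end{lemma}

\begin{proof}
Let $d=t-s$ and $f(d)=S_dy$. By \eqref{sg}, $|f^{(j)}(d)|_p\le Cd^{-\theta-j}$ for
$j\le2$, and
\[
 |(I-P_N)f(d)|_p\le Ce^{-\lambda_{N+1}d/2}d^{-\theta}\le C\omega(d)d^{-\theta}.
\]
This settles the Galerkin case. For the Euler schemes it remains to compare
$1_{\{i\ge1\}}L_\tau^iy$ with $f(d)$, where $|i\tau-d|<\tau$.

For $i\ge1$ we have $L_\tau^iy=\mathsf Ef(\sigma)$ for an auxiliary random time
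$\sigma$, as one checks on each mode. For the exponential scheme $\sigma=i\tau$. For
the implicit scheme $\sigma/\tau$ has the Gamma distribution with shape $i$ and
scale $1$, so that
\[
 \mathsf E\sigma^{-\theta}=\tau^{-\theta}\frac{\Gamma(i-\theta)}{\Gamma(i)}
 \le C(i\tau)^{-\theta},\qquad
 \frac{\mathsf E[(\sigma-d)^2\sigma^{-\theta}]}{\mathsf E\sigma^{-\theta}}
 =(i-\theta)\tau^2+((i-\theta)\tau-d)^2 .
\]
In both cases $|L_\tau^iy|_p\le C\tau^{-\theta}$. This shows that the schemes are
well defined, and it proves the claim when $d\le2\tau$.

Let $d>2\tau$. For every $\sigma>0$,
\[
 |f(\sigma)-f(d)-(\sigma-d)f'(d)|_p
 \le Cd^{-2}(\sigma-d)^2(d^{-\theta}+\sigma^{-\theta}).
\]
This follows from Taylor's formula if $\sigma\ge d/2$, and from bounding each term
separately otherwise. Take expectations, and use $|\mathsf E\sigma-d|<\tau$ and the
moment formulas with exponents $0$ and $\theta$. This gives
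$|L_\tau^iy-f(d)|_p\le C\tau d^{-1-\theta}$.

The same argument with $\theta=0$ and $s=0$ applies to $K_t^0$.
\end{proof}

In particular, \eqref{conv} with $d=0$ remains true with $K_{t,s}$ in place of
$S_{t-s}$. So \eqref{gron} gives
\begin{equation}\label{mom}
 \sup_{t\le T}\big(\|X_t\|_p+\|Y_t\|_p\big)\le C .
\end{equation}
We also have
\begin{equation}\label{hold}
 \|X_t-X_s\|_p\le C\Big(\frac{t-s}{t}\Big)^{\beta/2},\qquad 0\le s<t\le T .
\end{equation}
Indeed, $|(S_t-S_s)\xi|_p\le C(t-s)/t$ by \eqref{sg} and \eqref{incr}. The other
terms of $X_t-X_s$ are integrals with kernel
$S_{t-\sigma}-1_{\{\sigma<s\}}S_{s-\sigma}$. By \eqref{bdg}, \eqref{incr} and
\eqref{int}, the drift term is at most $C(t-s)^\beta$ and the noise term is at most
$C(t-s)^{\beta/2}$.

\section{Reduction to smooth finite-dimensional data}\label{sec:red}

Let $H^M=P_MH$, and let $\Pi_M$ be the projection of $U$ onto the span of the $g_k$
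with $k\le M$. Choose a smooth probability density $\varrho_M$ on $H^M$ supported in
$\{|w|_{M+1}\le1/M\}$. For each $p$, the radius $\epsilon_{M,p}$ of its support in
$V_p$ is finite and tends to $0$ as $M\to\infty$. Define $\xi_M=P_M\xi$ and
\begin{align*}
 G_M(x)&=\int\big(P_MF(P_Mx+w),\,P_MB(P_Mx+w)\Pi_M\big)\varrho_M(w)\,dw,\\
 \varphi_M(x)&=\int\varphi(P_Mx+w)\varrho_M(w)\,dw .
\end{align*}
These data satisfy (A1)--(A3) with constants independent of $M$. The corresponding
processes $X^{(M)}$ and $Y^{(M)}$ take values in $H^M$ and are driven by $\Pi_MW$.

Fix $N$ and $\tau$. For $x\in V_p$ and $s<t$,
\[
 K_{t,s}G_M(x)\to K_{t,s}G(x)\quad\text{in }V_p\times R_p .
\]
To see this, first replace $P_Mx+w$ by $x$. By (A1) and Lemma~\ref{lem:kernel}, this
costs at most $C_{t,s}(|P_Mx-x|_p+\epsilon_{M,p})$. Then use that $P_M$ commutes with
$K_{t,s}$, that $P_Ma\to a$ in $V_p$, and that $P_M\Phi\Pi_M\to\Phi$ in $R_p$. The
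last statement follows from the density of finite-rank operators.

Let $k_M(t)$ be the squared $\|\cdot\|_p$-norm of the change in the right side of
\eqref{volt} when $(\xi,G)$ is replaced by $(\xi_M,G_M)$ and $Y$ is kept fixed. The
functions $k_M$ are uniformly bounded, and they tend to $0$ pointwise by dominated
convergence. By \eqref{gron},
\[
 \|Y_T^{(M)}-Y_T\|_p^2\le Ck_M(T)+C\int_0^T(T-s)^{-\gamma}k_M(s)\,ds\to0 .
\]
This holds for every $p$, so (A3) gives
$\E\varphi_M(Y_T^{(M)})\to\E\varphi(Y_T)$. The same proof applies to $X$.

It therefore suffices to prove Theorem~\ref{thm:main} for these data, with a constant
independent of $M$. In Sections~\ref{sec:lin} and~\ref{sec:proof} we drop $M$ from
the notation. Thus $H$ and $U$ are finite-dimensional, and $G$ and $\varphi$ are
smooth. All derivatives of $G$ of order at least one are bounded, and all derivatives
of $\varphi$ grow polynomially. These qualitative properties are used only to justify
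identities. The estimates use only the following bounds, which are uniform in $M$:
\begin{equation}\label{der}
\begin{gathered}
 {}[G(x)]_p\le C(1+|x|_p),\qquad [G'(x)y]_p\le C|y|_p,\qquad
 |\varphi'(x)y|\le C(1+|x|_q)^m|y|_q,\\
 {}[G''(x)(y,z)]_p+|\varphi''(x)(y,z)|\le C(1+|x|_q)^m|y|_q|z|_q .
\end{gathered}
\end{equation}

\paragraph{Conventions.} An inequality containing $q$ is asserted for some finite $q$,
which may depend on $p$. The numbers $C$ and $q$ may be increased finitely many times.
They never depend on $M,N,\tau$, on time variables, or on the random variables being
estimated. Polynomial factors from \eqref{der} are absorbed by \eqref{mom} and
H\"older's inequality, at the cost of increasing $q$. All random variables below have
moments of every order. All processes are progressive and have moments of every order
that are bounded in time. Processes of pairs are extended by zero to negative times.

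\section{The linearised equation}\label{sec:lin}

For a process of pairs $v$, define a process $\zeta^v$ and a number $\ell(v)$ by
\begin{equation}\label{lin}
 \zeta^v=\cS\big(G'(X)\zeta^v+v\big),\qquad
 \ell(v)=\E\big[\varphi'(X_T)\zeta_T^v\big].
\end{equation}
The functional $\ell$ is linear. By \eqref{conv} and \eqref{gron},
\begin{equation}\label{crude}
 |\ell(v)|\le C\sup_t\tn{v_t}_q .
\end{equation}
This section proves two sharper bounds, Propositions~\ref{prop:L1}
and~\ref{prop:mem}.

\subsection{The Jacobian}

Let $X^{s,x}$ be the solution started from $x$ at time $s$, and let
$J_{s,t}=\partial_xX_t^{s,x}|_{x=X_s}$. Then $J_{s,t}=J_{0,t}J_{0,s}^{-1}$. For
$\F_s$-measurable $y$ and $t\ge s$,
\begin{equation}\label{jac}
 J_{s,t}y=S_{t-s}y+\cS\big(1_{(s,T]}G'(X)J_{s,\cdot}\,y\big)_t .
\end{equation}

\begin{lemma}\label{lem:J}
Let $0\le s<r<t\le T$, and let $\Phi$ be an $\F_s$-measurable operator $U\to H$. Then
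\begin{align}
 \|J_{s,t}\Phi\|_p&\le C(t-s)^{-\gamma/2}\tn{\Phi}_p,\label{J1}\\
 \|(J_{s,t}-J_{r,t})\Phi\|_p&\le C(r-s)^{\beta/2}(t-r)^{-1/2}\tn{\Phi}_p.\label{J2}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu$ be the standard Gaussian measure on $U$. By Fubini's theorem and the
Kahane--Khintchine inequality, $\|\Phi\|_p$ is comparable to
$(\int\|\Phi\nu\|_p^p\,\mu(d\nu))^{1/p}$, with constants depending only on $p$. We may
therefore estimate \eqref{jac} with $y=\Phi\nu$, and then pass to operators by
Minkowski's inequality in $L^{p/2}(\mu)$. In this way \eqref{conv} and \eqref{gron}
give
\begin{equation}\label{J0}
 \|J_{s,t}\Phi\|_p^2\le C\|S_{t-s}\Phi\|_p^2
 +C\int_s^t(t-\sigma)^{-\gamma}\|S_{\sigma-s}\Phi\|_p^2\,d\sigma .
\end{equation}
This implies \eqref{J1}.

Assume $\tn{\Phi}_p=1$. Put $\delta=r-s$ and $\Theta=J_{s,r}\Phi-\Phi$. Then $\Theta$
is $\F_r$-measurable and $(J_{s,t}-J_{r,t})\Phi=J_{r,t}\Theta$. By \eqref{jac},
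\eqref{conv}, \eqref{J1} and \eqref{incr}, for $0<d\le T$,
\[
 \|S_d\Theta\|_p^2\le C\|(S_{d+\delta}-S_d)\Phi\|_p^2
 +Cd^{-\gamma}\int_s^r(\sigma-s)^{-\gamma}d\sigma\le Ck(d),
\]
where $k(d)=d^{-\gamma}(\min(1,\delta/d)+\delta^\beta)$. We have
$k(d)\le C\delta^\beta/d$, and $\int_0^Tk\le C\delta^\beta$ by \eqref{int}. Apply
\eqref{J0} to $J_{r,t}\Theta$, put $d=t-r$, and split the integral at $d/2$:
\[
 \|J_{r,t}\Theta\|_p^2\le Ck(d)+C\int_0^d(d-\sigma)^{-\gamma}k(\sigma)\,d\sigma
 \le C\delta^\beta(d^{-1}+d^{-\gamma})\le C\delta^\beta d^{-1}.\qedhere
\]
\end{proof}

\subsection{A backward Volterra identity}

Let $u(s,x)=\E\varphi(X_T^{s,x})$. By the classical theory of finite-dimensional SDEs
with smooth coefficients \cite{Kr,Ku}, $u$ is smooth with polynomially growing
derivatives. It may be differentiated in $x$ under the expectation, and it solves the
backward Kolmogorov equation.

For a bilinear map $\mathcal B$ write
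$\tr\mathcal B(\Phi_1,\Phi_2)=\sum_k\mathcal B(\Phi_1g_k,\Phi_2g_k)$. For a pair
$v=(a,\Phi)$, for $s<t$, and for $\Psi\in\{G,\varphi\}$, define
\begin{align*}
 \pi_s(v)&=Du(s,X_s)a+\tr D^2u(s,X_s)\big(B(X_s),\Phi\big),\\
 \M^\Psi_{s,t}v&=\Psi'(X_t)S_{t-s}a+\tr\Psi''(X_t)\big(J_{s,t}B(X_s),J_{s,t}\Phi\big).
\end{align*}
Thus $\M^G_{s,t}v$ is again a pair, and $\M^\varphi_{s,t}v$ is real.

\begin{lemma}
For every process of pairs $v$,
\begin{equation}\label{dual}
 \ell(v)=\int_0^T\E\pi_t(v_t)\,dt .
\end{equation}
For every $s<T$ and every $\F_s$-measurable pair $v$,
\begin{equation}\label{back}
 \E\pi_s(v)=\E\M^\varphi_{s,T}v+\int_s^T\E\pi_t\big(\M^G_{s,t}v\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the equation $\partial_tu+Du\,(Ax+F)+\frac12\tr D^2u(B,B)=0$ in a fixed
direction $y$. It\^o's formula then gives
\[
 d\big(Du(t,X_t)y\big)=-\big(Du\,(A+F')y+\tr D^2u(B,B'y)\big)dt+D^2u(B\,dW_t,y),
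\]
with all functions evaluated at $(t,X_t)$. The process $\zeta=\zeta^v$ satisfies
\[
 d\zeta_t=\big((A+F')\zeta_t+a_t\big)dt+(B'\zeta_t+\Phi_t)\,dW_t,\qquad\zeta_0=0 .
\]
By the product rule, the drift of $Du(t,X_t)\zeta_t$ is $\pi_t(v_t)$. Taking
expectations proves \eqref{dual}.

Let $a,y,z$ be $\F_s$-measurable vectors. By \eqref{jac}, for $t\ge s$,
\[
 J_{s,t}a=S_{t-s}a+\zeta^{w}_t,\qquad w_t=1_{\{t>s\}}G'(X_t)S_{t-s}a .
\]
The equation for the second derivative of the flow reads
\[
 \partial_x^2X_t^{s,x}|_{x=X_s}(y,z)=\zeta_t^{\tilde w},\qquad
 \tilde w_t=1_{\{t>s\}}G''(X_t)(J_{s,t}y,J_{s,t}z).
\]
Differentiate $u$ under the expectation. Since the flow after time $s$ is independent
of $\F_s$,
\begin{align*}
 \E\,Du(s,X_s)a&=\E\,\varphi'(X_T)S_{T-s}a+\ell(w),\\
 \E\,D^2u(s,X_s)(y,z)&=\E\,\varphi''(X_T)(J_{s,T}y,J_{s,T}z)+\ell(\tilde w).
\end{align*}
In the second identity take $y=B(X_s)g_k$ and $z=\Phi g_k$, and sum over $k$. Adding
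the first identity and using \eqref{dual} gives \eqref{back}.
\end{proof}

Put $\kappa=\gamma+\beta/2=(1+\gamma)/2$, and note that $\kappa<1$.

\begin{lemma}
Let $0\le s<r<t\le T$, and let $v$ be an $\F_s$-measurable pair. Then
\begin{align}
 \tn{\M^G_{s,t}v}_p&\le C(t-s)^{-\gamma}\tn{v}_q,\label{M1}\\
 \tn{(\M^G_{s,t}-\M^G_{r,t})v}_p
 &\le C(r-s)^{\beta/2}r^{-\beta/2}(t-r)^{-\kappa}\tn{v}_q.\label{M2}
\end{align}
The same bounds hold for $\M^\varphi$, with $\E|\cdot|$ on the left.
\end{lemma}

\begin{proof}
We have
$\tr\mathcal B(\Phi_1,\Phi_2)=\int\mathcal B(\Phi_1\nu,\Phi_2\nu)\,\mu(d\nu)$. So
\eqref{der} and H\"older's inequality give, for random operators $\Phi_1,\Phi_2$,
\begin{equation}\label{trace}
 \tn{\tr G''(X_t)(\Phi_1,\Phi_2)}_p\le C\|\Phi_1\|_q\|\Phi_2\|_q .
\end{equation}
Since $\tn{B(X_s)}_q\le C$, \eqref{M1} follows from \eqref{der}, \eqref{trace} and
\eqref{J1}.

Let $\delta=r-s$. For the first-order term in \eqref{M2}, \eqref{incr} gives
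\[
 \|(S_{t-s}-S_{t-r})a\|_q\le C\delta^{\beta/2}(t-r)^{-\kappa}\tn{v}_q .
\]
For the second-order term write
\[
 J_{s,t}B(X_s)-J_{r,t}B(X_r)=(J_{s,t}-J_{r,t})B(X_s)+J_{r,t}\big(B(X_s)-B(X_r)\big).
\]
By Lemma~\ref{lem:J}, (A1) and \eqref{hold}, this has $\|\cdot\|_q$-norm at most
$C\delta^{\beta/2}r^{-\beta/2}(t-r)^{-1/2}$. By \eqref{J2}, the same bound multiplied
by $\tn{v}_q$ holds for $(J_{s,t}-J_{r,t})\Phi$. Now change the two arguments of the
trace one at a time and use \eqref{trace}. By \eqref{J1}, the unchanged argument
contributes a factor $(t-r)^{-\gamma/2}$. This gives \eqref{M2}.

The proof for $\varphi$ is the same.
\end{proof}

\subsection{Two bounds for $\ell$}

\begin{proposition}\label{prop:L1}
For every $s<T$ and every $\F_s$-measurable pair $v$,
\begin{equation}\label{pi}
 |\E\pi_s(v)|\le C(T-s)^{-\gamma}\tn{v}_q .
\end{equation}
Consequently, for every process of pairs $v$,
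\begin{equation}\label{L1}
 |\ell(v)|\le C\int_0^T(T-t)^{-\gamma}\tn{v_t}_q\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Gronwall's lemma cannot be applied to \eqref{back}, because \eqref{M1} increases the
exponent. We iterate finitely many times instead. Define
\[
 w^1_t=1_{\{t>s\}}\M^G_{s,t}v,\qquad
 w^{j+1}_t=\int_0^t\M^G_{\sigma,t}w^j_\sigma\,d\sigma .
\]
These processes vanish for $t\le s$. By \eqref{M1} and induction, for every $j$ and
$p$ there are $C$ and $q$ such that
\[
 \tn{w^j_t}_p\le C(t-s)^{j\beta-1}\tn{v}_q\qquad(t>s).
\]
By \eqref{dual}, \eqref{back} and Fubini's theorem,
\[
 \E\pi_s(v)=\E\M^\varphi_{s,T}v+\ell(w^1),\qquad
 \ell(w^j)=\int_s^T\E\M^\varphi_{t,T}w_t^j\,dt+\ell(w^{j+1}).
\]
Let $n=\lceil1/\beta\rceil$. Then $n\beta-1\ge0$, so \eqref{crude} gives
$|\ell(w^n)|\le C\tn{v}_q$. Therefore
\[
 |\E\pi_s(v)|\le C\Big((T-s)^{-\gamma}
 +\sum_{j=1}^{n-1}\int_s^T(T-t)^{-\gamma}(t-s)^{j\beta-1}dt+1\Big)\tn{v}_q .
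\]
The $j$-th integral is a constant times $(T-s)^{j\beta-\gamma}$. This proves
\eqref{pi}, and \eqref{L1} follows from \eqref{dual}.
\end{proof}

\begin{lemma}\label{lem:shift}
For every process of pairs $w$ and every $\delta\in(0,T]$,
\[
 |\ell(w-w_{\cdot-\delta})|\le C\delta^{\beta/2}\sup_t\tn{w_t}_q .
\]
\end{lemma}

\begin{proof}
Let $r=s+\delta<T$, and let $v$ be $\F_s$-measurable. Subtract \eqref{back} at time
$r$ from \eqref{back} at time $s$:
\begin{align*}
 \E(\pi_s-\pi_r)(v)={}&\E(\M^\varphi_{s,T}-\M^\varphi_{r,T})v
 +\int_s^r\E\pi_t(\M^G_{s,t}v)\,dt\\
 &+\int_r^T\E\pi_t\big((\M^G_{s,t}-\M^G_{r,t})v\big)\,dt .
\end{align*}
By \eqref{M1}, \eqref{M2} and \eqref{pi}, the three terms are bounded by $C\tn{v}_q$
times, respectively,
\[
 \delta^{\beta/2}r^{-\beta/2}(T-r)^{-\kappa},\qquad
 \delta^\beta(T-r)^{-\gamma},\qquad
 \delta^{\beta/2}r^{-\beta/2}\int_r^T(T-t)^{-\gamma}(t-r)^{-\kappa}dt .
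\]
The last integral is a constant times $(T-r)^{\beta-\kappa}$. Hence
\[
 |\E(\pi_s-\pi_r)(v)|\le C\delta^{\beta/2}r^{-\beta/2}(T-r)^{-\kappa}\tn{v}_q ,
\]
and $r^{-\beta/2}(T-r)^{-\kappa}$ is integrable on $(0,T)$. By \eqref{dual},
\[
 \ell(w-w_{\cdot-\delta})=\int_0^{T-\delta}\E(\pi_s-\pi_{s+\delta})(w_s)\,ds
 +\int_{T-\delta}^T\E\pi_s(w_s)\,ds .
\]
The first integral is at most $C\delta^{\beta/2}\sup_t\tn{w_t}_q$ in absolute value.
By \eqref{pi}, the second is at most $C\delta^\beta\sup_t\tn{w_t}_q$.
\end{proof}

Let $r>0$. We say that a process $v$ has \emph{memory $r$} if
$\E[v_t\mid\F_{(t-r)_+}]=0$ for all $t\in[0,T]$.

\begin{proposition}\label{prop:mem}
If a process of pairs $v$ has memory $r$, then
\[
 |\ell(v)|\le Cr^{\beta/2}\sup_t\tn{v_t}_q .
\]
\end{proposition}

\begin{proof}
Take $q$ large enough for \eqref{crude} and Lemma~\ref{lem:shift}, and assume
$\sup_t\tn{v_t}_q=1$. Put $v^\delta_t=\delta^{-1}\int_{t-\delta}^tv_s\,ds$. We claim
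that
\begin{equation}\label{avg}
 \sup_t\tn{v_t^\delta}_q\le C\min\big(1,\sqrt{r/\delta}\big).
\end{equation}
This is clear if $\delta\le r$. If $\delta>r$, write
\[
 v_t^\delta=\frac1\delta\int_0^r\sum_{j\ge0}1_{[t-\delta,t]}(\sigma+jr)\,v_{\sigma+jr}\,d\sigma .
\]
For fixed $\sigma$, the sum consists of at most $2\delta/r$ martingale differences. By
\eqref{bdg} its norm is at most $C\sqrt{\delta/r}$. This proves \eqref{avg}.

We have the identities
\[
 v-v^\delta=\frac1\delta\int_0^\delta(v-v_{\cdot-\sigma})\,d\sigma,\qquad
 v^\delta-v^{2\delta}=\tfrac12\big(v^\delta-v^\delta_{\cdot-\delta}\big).
\]
The first identity and Lemma~\ref{lem:shift} show that $\ell(v^\delta)\to\ell(v)$ as
$\delta\to0$. So, with $\delta_k=2^{-k}T$,
\[
 \ell(v)=\ell(v^{\delta_0})
 +\frac12\sum_{k\ge1}\ell\big(v^{\delta_k}-v^{\delta_k}_{\cdot-\delta_k}\big).
\]
Apply \eqref{crude} to the first term and Lemma~\ref{lem:shift} to the others. By
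\eqref{avg},
\[
 |\ell(v)|\le C\sum_{\delta_k\le r}\delta_k^{\beta/2}
 +C\sum_{\delta_k>r}r^{1/2}\delta_k^{-\gamma/2}\le Cr^{\beta/2}.
\]
The last step uses that both sums are geometric, because $\beta>0$ and $\gamma>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For an $H$-valued process $z$ put
\[
 \Lambda(z)=\E\varphi'(X_T)z_T+\ell(G'(X)z).
\]

\paragraph{Step 1: two bounds for $\Lambda$.} The integral
$\int_0^T(T-t)^{-\gamma}t^{-\beta}dt$ is finite. So \eqref{der} and \eqref{L1} give
\begin{equation}\label{La1}
 |\Lambda(z)|\le C\sup_{0<t\le T}t^\beta\|z_t\|_q .
\end{equation}
We claim that
\begin{equation}\label{La2}
 |\Lambda(z)|\le Cr^{\beta/2}\sup_t\|z_t\|_q\qquad\text{if $z$ has memory $r$.}
\end{equation}
Let $\tilde X_t=X_{(t-r)_+}$. Then $\E\varphi'(\tilde X_T)z_T=0$, so
\[
 \Lambda(z)=\E\big(\varphi'(X_T)-\varphi'(\tilde X_T)\big)z_T
 +\ell\big((G'(X)-G'(\tilde X))z\big)+\ell\big(G'(\tilde X)z\big).
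\]
By \eqref{hold}, $\|X_t-\tilde X_t\|_q\le C(r/t)^{\beta/2}$. Together with \eqref{der}
and \eqref{L1}, this bounds the first two terms. The process $G'(\tilde X)z$ has
memory $r$, so Proposition~\ref{prop:mem} bounds the third term. This proves
\eqref{La2}.

\paragraph{Step 2: the defect.} By \eqref{volt}, the error $\cE=X-Y$ satisfies
\begin{equation}\label{err}
 \cE=Z+\cS\big(G(X)-G(Y)\big),\qquad Z=\bar Z+\sum_{j\ge0}Z^j .
\end{equation}
Here, with $r_{-1}=0$ and $r_j=2^jh$ for $j\ge0$,
\begin{align*}
 \bar Z_t&=(S_t-K_t^0)\xi+\int_0^tD_{t,s}F(Y_s)\,ds,\\
 Z_t^j&=\int_0^t1_{\{r_{j-1}<t-s\le r_j\}}D_{t,s}B(Y_s)\,dW_s .
\end{align*}
Only finitely many $Z^j$ are nonzero, and $Z^j$ has memory $r_j$. On $(r_{j-1},r_j]$
we have $\omega\le2^{1-j}$. Lemma~\ref{lem:kernel}, \eqref{bdg}, \eqref{int} and
\eqref{mom} therefore give, for every $p$,
\begin{equation}\label{Z}
 \|\bar Z_t\|_p\le C(\omega(t)+h^\beta),\qquad
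 \|Z_t^j\|_p\le C2^{-j}r_j^{\beta/2}.
\end{equation}
Since $\omega(t)\le(h/t)^\beta$, \eqref{La1} and \eqref{La2} yield
\begin{equation}\label{LaZ}
 |\Lambda(Z)|\le Ch^\beta+C\sum_{j\ge0}2^{-j}r_j^\beta
 =Ch^\beta\Big(1+\sum_{j\ge0}2^{-j\gamma}\Big)\le Ch^\beta .
\end{equation}

\paragraph{Step 3: linearisation.} We have $\omega(t)\le(h/t)^{\beta/2}$, and $h$ is
bounded. So \eqref{Z} also gives $\|Z_t\|_p^2\le C(h/t)^\beta$. By \eqref{err},
\eqref{conv}, (A1) and \eqref{gron},
\begin{equation}\label{strong}
 \|\cE_t\|_p^2\le C(h/t)^\beta\qquad\text{for every }p .
\end{equation}
Let $Q_t=G(X_t)-G(Y_t)-G'(X_t)\cE_t$. By Taylor's formula, \eqref{der} and
\eqref{strong}, $\tn{Q_t}_p\le C(h/t)^\beta$ for every $p$. So \eqref{L1} gives
$|\ell(Q)|\le Ch^\beta$. In the same way,
\[
 \big|\E\varphi(X_T)-\E\varphi(Y_T)-\E\varphi'(X_T)\cE_T\big|\le Ch^\beta .
\]
By \eqref{err}, the process $\cE-Z$ solves \eqref{lin} with $v=G'(X)Z+Q$. Hence
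\[
 \E\varphi'(X_T)\cE_T=\Lambda(Z)+\ell(Q).
\]
With \eqref{LaZ} we obtain $|\E\varphi(X_T)-\E\varphi(Y_T)|\le Ch^\beta$. The constant
does not depend on $M$, so Section~\ref{sec:red} completes the proof.\qed

\section{White noise and optimality}

\begin{proof}[Proof of Corollary~\ref{cor:white}]
Take $\gamma=1/\rho$. The kernel $k_t(x,y)=\sum_ne^{-\lambda_nt}e_n(x)e_n(y)$ of $S_t$
is symmetric, and
\[
 \sup_x\int_0^1k_t(x,y)^2\,dy\le2\sum_ne^{-2\lambda_nt}\le Ct^{-\gamma}\qquad(t>0).
\]
By Schur's test, the kernel $k_t^2$ acts on $L^{p/2}$ with norm at most
$Ct^{-\gamma}$.

For $v\in L^2$, let $m_v$ be multiplication by $v$. It maps $L^2$ into $L^1$, which
embeds in $H_{-1}$ because $\sum_n\lambda_n^{-2}<\infty$. By Fubini's theorem and the
formula for Gaussian moments, the radonifying norm of $\Phi:U\to L^p$ is at most
$C\|(\sum_k|\Phi g_k|^2)^{1/2}\|_{L^p}$. For $\Phi=S_tm_v$, Parseval's identity turns
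this bound into
\[
 C\Big\|\int_0^1k_t(\cdot,y)^2v(y)^2\,dy\Big\|_{L^{p/2}}^{1/2}
 \le Ct^{-\gamma/2}\|v\|_{L^p}.
\]
Also $\sup_tt^\gamma\|S_t\|_{L(L^p)}<\infty$ by \eqref{sg}. Take $V_p=L^p$ in case (a)
and $V_p=L^2$ in case (b). In both cases
\[
 [(a,m_v)]_p\le C(|a|_p+|v|_p).
\]
This gives (A1). Assumptions (A2) and (A3) follow from \eqref{second}. For (A2) in
case (a), apply \eqref{second} pointwise and use H\"older's inequality with
$q=(m+2)p$. Theorem~\ref{thm:main} now gives the stated bound.

For the Dirichlet Laplacian, $\gamma=\frac12$. The method of images shows that the
integral of $|\partial_yk_t(x,y)|$ in either variable is at most $Ct^{-1/2}$. Hence
$\|S_t\partial_xv\|_{L^p}\le Ct^{-1/2}\|v\|_{L^p}$, that is,
$[(\partial_xv,0)]_p\le C|v|_p$. So the same argument covers
$\partial_x\tilde f(X)$.
\end{proof}

Part (a) of the next result is the standard lower bound; see \cite[Section 7]{CJK}.
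Part (b) is in the spirit of \cite{B}, which treats continuous and Lipschitz test
functions.

\begin{proposition}\label{prop:sharp}
Let $0<\gamma<1$, $\lambda_n=n^{1/\gamma}$, $U=H$ and $\xi=0$.
\begin{enumerate}
\item[(a)] The data $F=0$, $B=I$, $\varphi(x)=|x|_H^2$ satisfy \textup{(A1)--(A3)}
with $V_p=H$, and
$\E\varphi(X_T)-\E\varphi(X_T^N)\ge c\lambda_N^{-(1-\gamma)}$ for some $c>0$.
\item[(b)] Let $0<\alpha<1$. There is $\psi:H\to\R$ with a bounded, $\alpha$-H\"older
derivative and the following property. If $(F,B,\varphi)$ is any of
\[
 (0,\ I,\ \psi),\qquad
 \big(\psi\,e_1,\ I,\ \langle\cdot,e_1\rangle\big),\qquad
 \big(0,\ I+\psi\,e_1\otimes e_1,\ \langle\cdot,e_1\rangle^2\big),
\]
then for some $c>0$ and all $N=2^k$, $k\ge1$,
\[
 \E\varphi(X_T)-\E\varphi(X^N_T)\ge c\,(\log N)^{-2}\lambda_N^{-(1+\alpha)(1-\gamma)/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\|S_t\|_{HS}^2=\sum_ne^{-2tn^{1/\gamma}}\le Ct^{-\gamma}$, so
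$[(0,I)]_p<\infty$. Let $O_t=\int_0^tS_{t-s}\,dW_s$. Uniformly in $t\in[T/2,T]$,
\begin{equation}\label{tail}
 \E|(I-P_N)O_t|_H^2=\sum_{n>N}\frac{1-e^{-2\lambda_nt}}{2\lambda_n}
 \asymp N^{1-1/\gamma}=\lambda_N^{-\beta}.
\end{equation}
This proves (a).

For (b), put $\chi(r)=\int_0^r\min(\sigma,1)^\alpha d\sigma$ and
\[
 \psi(x)=\sum_{k\ge1}k^{-2}\chi\big(|(I-P_{2^k})x|_H\big).
\]
The gradient of $\chi(|\cdot|_H)$ is the metric projection onto the unit ball,
followed by the $\alpha$-H\"older map $x\mapsto|x|_H^{\alpha-1}x$. Hence $\psi'$ is
bounded and $\alpha$-H\"older.

No term of $\psi(x)$ increases when $x$ is replaced by $P_Nx$. For $N=2^k$, the $k$-th
term becomes zero. Thus
\[
 d_N(t):=\psi(O_t)-\psi(P_NO_t)\ge k^{-2}\chi\big(|(I-P_N)O_t|_H\big).
\]
A centred Gaussian vector $\eta$ in $H$ satisfies
$\E|\eta|_H^4\le3(\E|\eta|_H^2)^2$. By the Paley--Zygmund inequality,
$|\eta|_H^2\ge\frac12\E|\eta|_H^2$ with probability at least $1/12$. With
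\eqref{tail} this gives
\[
 \E d_N(t)\ge ck^{-2}\lambda_N^{-(1+\alpha)\beta/2}\qquad(T/2\le t\le T).
\]

The function $\psi$ does not depend on the first coordinate. In all three examples,
the remaining coordinates of $X$ and $X^N$ are those of $O$ and $P_NO$. Since
$\lambda_1=1$, the three weak errors are, respectively,
\begin{gather*}
 \E d_N(T),\qquad \int_0^Te^{-(T-t)}\,\E d_N(t)\,dt,\\
 \int_0^Te^{-2(T-t)}\,\E\big[\big(2+\psi(O_t)+\psi(P_NO_t)\big)d_N(t)\big]\,dt .
\end{gather*}
As $\psi\ge0$ and $d_N\ge0$, the lower bound follows in each case.
\end{proof}

Thus the rate in Theorem~\ref{thm:main} is attained. If any one of $F,B,\varphi$ is
only $C^{1,\alpha}$, even the order $1-\gamma-\varepsilon$ can fail for small
$\varepsilon$. In these examples $I\in HS(H,H_{-\theta/2})$ for every $\theta>\gamma$.
So the exponent in Theorem~\ref{thm:H} cannot be increased, and its $C^{1,1}$
assumption cannot be weakened to $C^{1,\alpha}$.

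\end{document}
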